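\documentclass[12pt,a4paper]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\supp{\operatorname{supp}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\bC{\overline{\C}}
\def\cE{\mathcal{E}}
\def\Lloc{L^1_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}

\title[Solutions having few zeros off a system of rays]{Second order linear differential equations with a basis of solutions having few zeros off a system of rays}
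\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be the product of two linearly independent solutions of $w''+Aw=0$, where $A$ is transcendental entire of finite lower order. Suppose that the zeros of $E$ outside finitely many rays have counting function $o(T(r,E))$. We prove that the characteristics of $A$ and $E$ vary regularly, with an order in $\frac12\N$. Moreover, either all zeros together are negligible, or $E$ is an explicit exponential sum, or the equation has dihedral symmetry. The growth is completely regular if the zeros outside the rays have exponent of convergence less than the order of~$E$. The condition $o(T(r,E))$ cannot be relaxed to $\eps T(r,E)$ for any $\eps>0$. This extends a theorem of Bergweiler, Eremenko and Rempe on real functions $E$ without non-real zeros.
\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}
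Let $A$ be entire and let $w_1,w_2$ be solutions of
\begin{equation}\label{ode}
w''+Aw=0
\end{equation}
with Wronskian $1$. If all zeros of $w_1$ and $w_2$ are real, then the growth of $A$ is severely restricted~\cite{BER}. We ask how many zeros may leave the real axis, or a given finite system of rays, before these restrictions disappear.

We first recall some standard facts; see~\cite{Laine}. Put $E=w_1w_2$ and $F=w_2/w_1$. Then $F$ is locally univalent, its Schwarzian derivative $\{F,z\}$ equals $2A$, and
\begin{equation}\label{AE}
\frac{F'}{F}=\frac1E,\qquad
4A=-2\frac{E''}{E}+\left(\frac{E'}{E}\right)^2-\frac1{E^2}.
\end{equation}
At each zero of $E$ we have $E'=\pm1$. Entire functions with this property are called \emph{Bank--Laine functions}, and each of them arises from an equation~\eqref{ode}. The letters $A$, $E$ and $F$ will always be related in this way. We use the notation of Nevanlinna theory~\cite{GO} and write $\rho(f)$, $\mu(f)$ and $\lambda(f)$ for the order, the lower order and the exponent of convergence of the zeros of~$f$. We put $f^*(z)=\overline{f(\overline z)}$ and call $f$ \emph{real} if $f^*=f$. An entire function $f$ of order $\rho$ has \emph{completely regular growth} if $r^{-\rho}\log|f(rz)|$ has a non-zero limit $|z|^\rho h_f(\arg z)$ in $\Lloc(\C)$ as $r\to\infty$. This is equivalent to the definition of Levin and Pfluger used in~\cite{BER}; see~\cite{Azarin}.

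For a polynomial $A$ of degree $d\geq1$, Hellerstein, Shen and Williamson~\cite{HSW} showed that $E$ has non-real zeros, and Gundersen~\cite{Gu} showed that these have the full exponent of convergence $(d+2)/2$. For transcendental $A$ of finite order, Bank and Laine~\cite{BL} proved that $\lambda(E)<\rho(A)$ forces $\rho(A)\in\N$. On the other hand, Bergweiler and Eremenko~\cite{BE1,BE2} constructed coefficients of every order greater than $1/2$ with $\lambda(E)<\infty$. Further work on the location of the zeros includes~\cite{Huang,Wu}. Langley~\cite{L1,L2} found sharp lower bounds for $\lambda(E)$ when all zeros are real. Building on this, Bergweiler, Eremenko and Rempe \cite[Theorems~1.1--1.3]{BER} obtained the following result. Here and below, $m$ is the number of singularities of $F^{-1}$ over $\C^*=\C\setminus\{0\}$.

\begin{thmx}\label{thmA}
Let $A$ be transcendental and of finite order. Suppose that $E$ is real and has infinitely many zeros, all of them real.
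\begin{enumerate}
\item[$(a)$] If the real zeros are bounded above or below, then $m\geq2$ and $\rho(A)=\rho(E)=\lambda(E)=m-1/2$.
\item[$(b)$] Otherwise $m$ is even, $m\geq4$ and $\rho(A)=\rho(E)=\lambda(E)=m-1$.
\end{enumerate}
Both $A$ and $E$ have completely regular growth, and all these values of $m$ occur.
\end{thmx}

The proofs in \cite{BER} rest on the Laguerre--Borel theorem and on a decomposition of $F$ into finitely many standard pieces. Neither tool is available if there are infinitely many non-real zeros.

Let $\Gamma$ be a union of finitely many rays issuing from the origin. We denote by $N_\Gamma(r,E)$ the integrated counting function of the zeros of $E$ in $\C^*\setminus\Gamma$, and by $\lambda_\Gamma(E)$ their exponent of convergence. Our hypothesis is
\begin{equation}\label{H}
N_\Gamma(r,E)=o(T(r,E))\quad\text{as } r\to\infty .
\end{equation}
As a first step, we transfer the growth assumption from $A$ to~$E$.

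\begin{theorem}\label{thm-order}
If $\mu(A)<\infty$ and \eqref{H} holds, then $\mu(E)<\infty$.
\end{theorem}

For the real axis, our extension of Theorem~\ref{thmA} reads as follows.

\begin{theorem}\label{thm-real}
Let $A$ be transcendental and of finite lower order. Suppose that $E$ is real, has infinitely many real zeros and satisfies \eqref{H} with $\Gamma=\R$. Then conclusions $(a)$ and $(b)$ of Theorem~\ref{thmA} hold.
\end{theorem}

This is a consequence of our main theorem, in which no symmetry is assumed. A \emph{rotation} replaces $E$ by the Bank--Laine function $e^{-i\alpha}E(e^{i\alpha}z)$ and $\Gamma$ by $e^{-i\alpha}\Gamma$. If the rotated function is real, we say that $E$ is \emph{symmetric} in the ray $\arg z=\alpha$.

\begin{theorem}\label{thm-main}
Let $A$ be transcendental and of finite lower order, and suppose that \eqref{H} holds. Then there are $\rho\in\{1,\frac32,2,\frac52,\dots\}$ and $c>0$ such that, as $r\to\infty$,
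\begin{equation}\label{regvar}
T(r,A)\sim cT(r,E)\qquad\text{and}\qquad T(tr,E)\sim t^\rho T(r,E)\quad\text{for all } t>0 .
\end{equation}
In particular, $A$ and $E$ have order and lower order $\rho$. Exactly one of the following holds.
\begin{enumerate}
\item[$(i)$] $N(r,1/E)=o(T(r,E))$ and $\rho$ is an integer.
\item[$(ii)$] $\rho=1$ and, after a rotation,
\begin{equation}\label{elem}
E(z)=\pm\frac{\sin t\,\sin(t-j\pi/p)}{a\sin(j\pi/p)}\,e^{ipt},\qquad t=az+b,
\end{equation}
with real numbers $a\neq0$ and $b$ and integers $p\geq3$ and $0<j<p$.
\item[$(iii)$] There are integers $q\geq1$ and $n\geq2$ such that
\[
m=nq\qquad\text{and}\qquad \rho=m-\frac q2 .
\]
After a rotation, the $q$ rays $\arg z=2\pi j/q$ belong to $\Gamma$, and $E$ is symmetric in each of them. If $h$ has period $2\pi/q$ and $h(\theta)=\sin\rho\theta$ for $0\leq\theta\leq2\pi/q$, then
\begin{equation}\label{asymp}
\frac{\log|E(rz)|}{T(r,E)}\to\frac{\pi\rho}{nq}\,|z|^\rho h(\arg z)\quad\text{in }\Lloc(\C).
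\end{equation}
In particular, $N(r,1/E)\sim T(r,E)/n$.
\end{enumerate}
\end{theorem}

Completely regular growth follows from a slightly stronger hypothesis.

\begin{theorem}\label{thm-crg}
Let $A$ be transcendental and of finite lower order, and suppose that $\lambda_\Gamma(E)<\rho(E)$. Then \eqref{H} holds, $A$ and $E$ have completely regular growth, and $h_A=2\max\{-h_E,0\}$.
\end{theorem}

\begin{remark}
We obtain a transcendental counterpart of Gundersen's theorem: \emph{if $\rho(A)$ is finite and $2\rho(A)\notin\Z$, then $\lambda_\Gamma(E)=\lambda(E)=\rho(E)\geq\rho(A)$ for every~$\Gamma$.}
\end{remark}

\begin{remark}
Every $\rho$ listed in Theorem~\ref{thm-main} occurs, by Theorem~\ref{thmA} and the examples $E(z)=\exp(z^d)$. Case $(i)$ also contains non-real functions with infinitely many zeros, all real, such as $\pi^{-1}e^{2\pi iz^2}\sin\pi z$; cf.~\cite{L3}.
\end{remark}

For the excluded orders, \eqref{H} fails by a margin that does not depend on the function.

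\begin{theorem}\label{thm-gap}
Let $Q$ be a compact subset of $(0,\infty)\setminus\frac12\N$. There exists $\delta=\delta(Q,\Gamma)>0$ such that every Bank--Laine function $E$ with $\rho(E)\in Q$ satisfies
\[
\limsup_{r\to\infty}\frac{N_\Gamma(r,E)}{T(r,E)}\geq\delta .
\]
\end{theorem}

The last theorem shows that \eqref{H} is best possible, that it does not suffice in Theorem~\ref{thm-crg}, and that case $(iii)$ occurs with infinitely many zeros off~$\Gamma$.

\begin{theorem}\label{thm-ex}
There are Bank--Laine functions $E$ with each of the following properties.
\begin{enumerate}
\item[$(a)$] For a given $\eps>0$, we have $N(r,1/E)\leq\eps T(r,E)$ for all large $r$, while $1<\rho(A)=\rho(E)<3/2$.
\item[$(b)$] $\rho(A)=\rho(E)=1$ and $N(r,1/E)=o(T(r,E))$, but $E$ does not have completely regular growth.
\item[$(c)$] For a given $n\geq2$, the function $E$ satisfies the hypotheses of Theorem~\ref{thm-crg} with $\Gamma=\R$, has order $n-1/2$ and has infinitely many non-real zeros.
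\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~1.3 of \cite{BER} also contains a type criterion for local homeomorphisms, which we do not extend. We do not examine which pairs $(q,n)$ with $q\geq3$ occur, and our proof gives no value for~$\delta$. It also remains open whether a positive density of real zeros, with no assumption on the other zeros, forces a Bank--Laine function of finite order with transcendental $A$ to be real or an exponential polynomial.
\end{remark}

\begin{remark}
As in \cite{Er} and \cite[\S3]{BER}, we study subharmonic limits $u$ of $\log|E(rz)|/T(r,E)$. The main task is to show that $u$ vanishes on the whole of every ray which carries part of its Riesz mass. If $u$ is locally symmetric in the ray, we find a logarithmic end of $F$ and deduce that $E$ is exactly symmetric. Otherwise we compare, by Sturm's theorem, a differential equation attached to $|E|$ with one attached to $\arg E$.
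\end{remark}

Section~\ref{sec-order} contains the proof of Theorem~\ref{thm-order}. After the preliminaries of sections~\ref{sec-sing} and~\ref{sec-limit}, we study a single ray in section~\ref{sec-ray}. This leads to Theorem~\ref{thm-gap} in section~\ref{sec-gap}, to Theorems~\ref{thm-real} and~\ref{thm-main} in section~\ref{sec-main}, and to Theorem~\ref{thm-crg} in section~\ref{sec-crg}. The examples are constructed in section~\ref{sec-ex}.

\section{Proof of Theorem~\ref{thm-order}}\label{sec-order}
When all zeros lie on $\Gamma$, the corresponding statement for the order is deduced in \cite{BER} from a theorem of Miles~\cite{Miles}. We use instead a rescaling in the manner of Zalcman~\cite{Z}.

Let $n(r)$ and $N(r)$ be the counting functions of all zeros of $E$. There are $C>0$ and $R_k\to\infty$ with $\log M(2R_k,A)\leq R_k^C$. Gronwall's inequality gives $\log T(2R_k,E)=O(R_k^C)$. By \eqref{AE} and the lemma on the logarithmic derivative,
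\begin{equation}\label{2a}
m(r,1/E)=O(R_k^C)\quad\text{and}\quad T(r,E)=N(r)+O(R_k^C)\qquad\text{for }1\leq r\leq R_k .
\end{equation}
Assume that $\mu(E)=\infty$. Then $\log N(R_k/2)/\log R_k\to\infty$. Since $\kappa(r)=n(r)/N(r)$ is the derivative of $\log N(r)$ with respect to $\log r$, there are $t_k\leq R_k/2$ with $N(t_k)\geq R_k^{C+1}$ and $\kappa(t_k)\to\infty$. Let $r_k$ maximize $\kappa(r)\log(2t_k/r)$ on $[t_k,2t_k]$, and put $\kappa_k=\kappa(r_k)$ and $d_k=\log(2t_k/r_k)$. Then $\kappa_kd_k\to\infty$, and $\kappa(r)\leq2\kappa_k$ for $r_k\leq r\leq r_ke^{d_k/2}$. Hence, for fixed $x\geq0$ and large~$k$,
\begin{equation}\label{2b}
T(r_ke^{x/\kappa_k},E)\leq 2e^{2x}N(r_k).
\end{equation}
By \eqref{H}, the number of zeros off $\Gamma$ in $0<|z|\leq r_ke^{x/\kappa_k}$ is thus at most
\begin{equation}\label{2c}
\kappa_kN_\Gamma(r_ke^{(x+1)/\kappa_k},E)=o(n(r_k)).
\end{equation}

For a ray $\arg z=\alpha$ of $\Gamma$ consider the subharmonic functions
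\[
v_k(\zeta)=\frac{\log|E(r_ke^{i\alpha+\zeta/\kappa_k})|}{n(r_k)},\qquad \zeta=x+iy .
\]
By \eqref{2a} and \eqref{2b}, the integrals of $v_k^+$ over $|y|\leq\pi\kappa_k$ are bounded and those of $v_k^-$ tend to~$0$, locally uniformly in $x$. So $(v_k)$ is relatively compact in $\Lloc$, and every limit $v$ is non-negative and integrable over vertical strips. By \eqref{2c}, $v$ is harmonic in $\C\setminus\R$. A positive harmonic function in the upper half-plane is at least $c/y$ for $|x|\leq1\leq y$, by Harnack's inequality, and so is not integrable there. Hence $v=0$.

It follows that the annulus $r_ke^{-2/\kappa_k}<|z|\leq r_k$ contains only $o(n(r_k))$ zeros. This is impossible, since $n(r_ke^{-2/\kappa_k})\leq\kappa_kN(r_k)/2=n(r_k)/2$. \qed

\section{Preliminaries on the singularities of $F^{-1}$}\label{sec-sing}
Let $\cE$ be the set of Bank--Laine functions of finite lower order for which $A$ is transcendental. In this section $E\in\cE$. We write $T(r)=T(r,E)$ and note that $E$ is transcendental by~\eqref{AE}. Since $F'$ has no zeros and $F'/F$ has finite lower order, a result of Langley \cite[Corollary~1.1]{L0} applies and gives the following.

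\begin{lemma}\label{lem-langley}
The inverse $F^{-1}$ has only finitely many singularities over $\C^*$, and all its singularities are logarithmic.
\end{lemma}

Let $S$ be the finite set consisting of $0$, $\infty$ and the asymptotic values of~$F$. Then $F$ is a covering over $\bC\setminus S$. The next lemma is close to \cite[Proposition~2.1]{L2} and \cite[Proposition~3.2]{BER}.

\begin{lemma}\label{lem-circle}
There is a constant $C$ such that every circle surrounding a zero of $E$ contains a point $z$ with $|E(z)|\leq C(1+|z|)$.
\end{lemma}
\begin{proof}
Fix a zero $z_0$ of $E$. Choose $\delta\in(0,1)$ such that the disks $D(b,3\delta)$ with $e^b\in S$ are disjoint, and let $U_1,\dots,U_m$ be the logarithmic tracts over the sets $\exp D(b,\delta)$. They are disjoint, simply connected and free of zeros of $E$. So a circle surrounding a zero contains a point $z$ outside all $U_j$. We may assume that $E(z)\neq0$.

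Let $\psi$ be a branch of $F^{-1}\circ\exp$ with $\psi(\zeta)=z$. It is defined and univalent in $D(\zeta,\delta)$. Indeed, either this disk contains no $b$, or it lies in some $D(b,3\delta)$ and $z$ belongs to a component of $F^{-1}(\exp D(b,3\delta))$ on which $F$ is univalent. As $\psi$ omits $z_0$, Koebe's theorem gives $|E(z)|=|\psi'(\zeta)|\leq4|z-z_0|/\delta$.
\end{proof}

\begin{lemma}\label{lem-realA}
If $A$ is real, then $E^*=\pm E$. If moreover $E$ has a real zero, then $E$ is real.
\end{lemma}
\begin{proof}
The functions $w_1^*$ and $w_2^*$ solve \eqref{ode}, so $E^*/E=\alpha/F+\beta+\gamma F$ with constants $\alpha,\beta,\gamma$. If $(\alpha,\gamma)\neq(0,0)$, then $F$ has finite lower order. The lemma on the logarithmic derivative then gives $m(r,A)=O(\log r)$ along a sequence of radii, although $A$ is transcendental. Thus $E^*=\beta E$, and $\beta^2=1$ by~\eqref{AE}. At a real zero, $E$ and $E^*$ have the same derivative $\pm1$.
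\end{proof}

\begin{definition}
The positive ray is an \emph{axis} of $E$ if $E$ is real and there is a univalent function $\psi$ in the right half-plane, real and increasing to $+\infty$ on $(0,\infty)$, such that
\begin{equation}\label{end}
F(\psi(\zeta))=M(e^{i\zeta})
\end{equation}
for a M\"obius transformation $M$ with $M(0),M(\infty)\in\C^*$. For other rays the notion is defined by rotation.
\end{definition}

In this situation \eqref{end} and Koebe's distortion theorem give
\begin{equation}\label{axis}
E(\psi(\zeta))=\psi'(\zeta)P(\zeta),\qquad
\left|\frac{\psi'(\zeta)}{\psi(\zeta)}\right|+\left|\frac{\psi''(\zeta)}{\psi'(\zeta)}\right|=O\!\left(\frac1\zeta\right)\quad\text{as }\zeta\to+\infty,
\end{equation}
where $P$ is a real trigonometric polynomial with two simple real zeros in each period. (Since $E$ is real, $M$ maps the unit circle to a line through $0$.) Hence $E(x)=O(x)$ as $x\to+\infty$, and the ratio of consecutive positive zeros tends to~$1$.

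Two consecutive real zeros $x<x'$ of $E$ are called a \emph{straight pair} if
\[
\re E\neq0\ \text{ on }(x,x')\qquad\text{and}\qquad\int_x^{x'}\left|\im\frac1{E(t)}\right|dt\leq1 .
\]
Let $s(r)$ be the number of straight pairs in $(0,r]$.

\begin{proposition}\label{prop-pairs}
If the positive ray is not an axis of $E$, then $s(r)=o(T(C_0r))$, where $C_0$ is an absolute constant.
\end{proposition}
\begin{proof}
Let $x<x'$ be a straight pair. By \eqref{AE}, $|F|$ is strictly monotone on $(x,x')$, so the pair consists of a zero and a pole of $F$. A branch of $\log F$ maps $(x,x')$ onto a graph $\{t+iy(t)\colon t\in\R\}$ with $|y|\leq\pi+1$. The strip $|\im\zeta|\leq\pi+2$ contains finitely many points of $\exp^{-1}(S)$, and after a small deformation of the segment the graph avoids them. Two graphs which pass each of these points on the same side are linearly homotopic in their complement. The homotopy lifts under $F^{-1}\circ\exp$. The endpoints of the lift stay fixed, since $F$ maps neighborhoods of $x$ and $x'$ univalently onto disks around $0$ and~$\infty$.

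Hence there are finitely many piecewise smooth simple arcs from $0$ to $\infty$, otherwise disjoint from $S$, such that each straight pair is joined by a lift of one of them. Fix one such arc $\gamma$ and extend it to a piecewise smooth Jordan curve $\Lambda$ through all points of~$S$.

We use the line complex of $F$ with respect to $\Lambda$; see \cite[Chapter~XI]{Nev} and \cite[\S4.4]{BER}. Its vertices are the components of $F^{-1}(\bC\setminus\Lambda)$, and its edges are the lifts of the arcs of $\Lambda\setminus S$. Its faces are labeled by the points of $S$, each label occurring once around each vertex. A face is a digon if it corresponds to an ordinary preimage, and unbounded if it corresponds to a logarithmic singularity. As $F$ is locally univalent, merging each bundle of parallel edges into one edge produces a tree.

A lift of $\gamma$ which joins a zero to a pole is an edge between two digons, labeled $0$ and~$\infty$. Its bundle therefore lies between two unbounded faces with distinct labels $a,b\in\C^*$. By Lemma~\ref{lem-langley} there are only finitely many such pairs of faces. The boundaries of two faces are paths in the tree, so their intersection is connected. If it is infinite, it contains an infinite path whose vertices all have degree two. Such a path is a logarithmic end: its half-sheets make up the part of the Riemann surface of $\log((w-a)/(w-b))$ on one side of a lift of an arc of $\Lambda$ from $a$ to~$b$. It thus gives a univalent function $\psi$ in the right half-plane satisfying \eqref{end}, with $\{M(0),M(\infty)\}=\{a,b\}$.

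We conclude that there are finitely many such functions $\psi$ whose images contain the zeros of $F$ of all but finitely many straight pairs. Consider one of them. After a vertical translation, the zeros of $F$ in its image are the points $\psi(\zeta_n)$, where $\zeta_n=\zeta_0+2\pi n$, $n\geq0$ and $\zeta_0>0$. Let $X$ be the set of $n\geq1$ for which $\psi(\zeta_n)$ is real and positive.

Suppose that $\sum_{n\in X}1/n=\infty$. By Koebe's theorem, $\psi-\psi^*$ has polynomial growth in $\re\zeta\geq1$. Its zeros violate the Blaschke condition, so $\psi=\psi^*$. Thus $\psi$ is real and increases to $+\infty$ on $(0,\infty)$. Taking Schwarzian derivatives in \eqref{end} gives $2A(\psi)\psi'^2+\{\psi,\zeta\}=1/2$, so $A$ is real. By Lemma~\ref{lem-realA} the positive ray is an axis, contrary to the hypothesis.

Hence $X$ has density zero. Let $l(r)$ be the largest $n$ with $|\psi(\zeta_n)|\leq r$. For large $r$, Koebe's theorem gives $|\psi(\zeta_n)|\leq C_1r$ for $l(r)/2\leq n\leq l(r)$, with an absolute constant~$C_1$. So $l(r)=O(T(eC_1r))$, and $\psi$ contributes $o(T(eC_1r))$ to $s(r)$.
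\end{proof}

\section{Preliminaries on limit functions}\label{sec-limit}
To prove Theorems~\ref{thm-main} and~\ref{thm-gap} together, we let the function vary with the radius. By section~\ref{sec-sing}, for $E\in\cE$ and $\eps>0$ there exists $R(E,\eps)\geq1$ such that the following hold for $r\geq R(E,\eps)$. The last two statements refer to any ray of $\Gamma$, rotated to the positive ray.
\begin{enumerate}
\item[(R1)] $\log r\leq\eps T(r)$ and $m(r,1/E)\leq2T(r)$.
\item[(R2)] Every circle in $D(0,r^2)$ which surrounds a zero of $E$ contains a point where $\log|E|\leq\eps T(r)$.
\item[(R3)] If $A\neq A^*$, then $\log M(r,A-A^*)\geq-\eps T(r)$.
\item[(R4)] If the ray is an axis, then $E$ has a zero in $[r,(1+\eps)r]$. If not, then $s(r)\leq\eps T(C_0r)$.
\end{enumerate}

\begin{definition}
Let $E_k\in\cE$, $r_k\to\infty$ and $T_k=T(r_k,E_k)$. The sequence $(E_k,r_k)$ is \emph{admissible of order} $\sigma>0$ if
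\begin{enumerate}
\item[$(a)$] $\eps_kr_k\geq R(E_k,\eps_k)$ for some sequence $\eps_k\to0$;
\item[$(b)$] $N_\Gamma(tr_k,E_k)=o(T_k)$ for every $t>0$;
\item[$(c)$] for every $\eta>0$ there exists $C_\eta$ such that
\[
\limsup_{k\to\infty}\frac{T(tr_k,E_k)}{T_k}\leq C_\eta\max\{t^{\sigma-\eta},t^{\sigma+\eta}\}\quad\text{for all }t>0 .
\]
\end{enumerate}
\end{definition}

Condition $(a)$ is automatic if all $E_k$ are equal. Given an admissible sequence, we put
\[
f_k(z)=\frac{E_k(r_kz)}{r_k}\qquad\text{and}\qquad a_k(z)=r_k^2A_k(r_kz).
\]
Then $f_k$ is a Bank--Laine function with coefficient $a_k$. We use the compactness theorem for subharmonic functions and Hartogs' lemma \cite[Theorems~3.2.12 and~3.2.13]{Ho}. Along a subsequence, $\log|f_k|/T_k$ converges in $\Lloc(\C)$, and in $L^1$ on circles, to a subharmonic function $u$. We call $u$ a \emph{limit function}. By (R1) and~$(c)$,
\begin{equation}\label{norm}
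\frac1{2\pi}\int_0^{2\pi}u^+(e^{i\theta})\,d\theta=1,\qquad
\frac1{2\pi}\int_0^{2\pi}|u(te^{i\theta})|\,d\theta\leq3C_\eta\max\{t^{\sigma-\eta},t^{\sigma+\eta}\}.
\end{equation}
By the \emph{zero measure} of the $k$-th function of a sequence we mean the counting measure of its zeros, divided by $T_k$. The zero measures of the $f_k$ converge weakly to the Riesz measure $\nu$ of~$u$. By $(b)$ we have $\supp\nu\subset\Gamma$. A ray of $\Gamma$ is called \emph{active} if it has positive $\nu$-measure.

\begin{lemma}\label{lem-zero}
If $f_k(z_k)=0$ and $z_k\to z_0$ along a subsequence, then $u(z_0)=0$. In particular, $u=0$ on $\supp\nu$, the function $u$ is continuous, and $\nu$ has no atoms.
\end{lemma}
\begin{proof}
If $u(z_0)<0$, then $f_k\to0$ uniformly near $z_0$, which contradicts $|f_k'(z_k)|=1$. For the opposite inequality we use the Milloux--Schmidt inequality \cite[\S6.1]{Hay}: if $v\leq K$ is subharmonic in the unit disk, $K\geq0$, and $\inf_{|z|=t}v\leq0$ for $0<t<1$, then $v(z)\leq2K|z|^{1/2}$. By (R2) this applies to $\log|f_k(z_k+z)|/T_k-\eps_k$, with $K$ independent of $k$. So $u(z_0+z)\leq2K|z|^{1/2}$ and $u(z_0)\leq0$. Continuity follows from the continuity principle for potentials \cite[Theorem~3.1.3]{Ran}.
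\end{proof}

Put $L_k=f_k'/f_k$. In a disk $D$ write $f_k=P_ke^{g_k}$, where $P_k$ is the monic polynomial formed with the zeros in $D$. Then $\deg P_k=O(T_k)$, and the derivatives of $g_k$ are $O(T_k)$ locally uniformly. The sum of $|z-a|^{-1}$ over the zeros $a$ of $P_k$ has norm $O(\deg P_k)$ in $L^1(D)$. Hence
\begin{equation}\label{ld1}
\log^+|L_k^{(j)}|/T_k\to0\quad\text{in }\Lloc(\C)\qquad(j\geq0).
\end{equation}
If $u$ is harmonic near $\overline D$, then $\deg P_k=o(T_k)$ and $\re g_k/T_k\to u$. So, with $\partial=\partial/\partial z$,
\begin{equation}\label{ld2}
L_k/T_k\to2\partial u\qquad\text{and}\qquad L_k^{(j)}/T_k^{j+1}\to0\quad(j\geq1)
\end{equation}
locally in area measure outside $\supp\nu$. Since $4a_k=-2L_k'-L_k^2-f_k^{-2}$, it follows from \eqref{ld1} that $\log^+|a_k|/T_k\to2u^-$ in $\Lloc$, where $u^-=\max\{-u,0\}$. By Hartogs' lemma,
\begin{equation}\label{upper}
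\log|f_k|\leq(u+o(1))T_k\qquad\text{and}\qquad\log|a_k|\leq(2u^-+o(1))T_k
\end{equation}
locally uniformly.

\begin{lemma}\label{lem-mero}
Let $g_k\not\equiv0$ be meromorphic in a domain $D$, with $o(T_k)$ poles in each compact subset, and suppose that $\log^+|g_k|/T_k\to0$ in $\Lloc(D)$. Then a subsequence of $\log|g_k|/T_k$ converges locally in measure, either to $-\infty$ or to a subharmonic function $v\leq0$ whose Riesz measure is the limit of the zero measures of the $g_k$.

In particular, if the $g_k$ have at least $cT_k$ zeros in a fixed compact set, where $c>0$, then a subsequence of $(g_k)$ tends to $0$ locally in measure.
\end{lemma}
\begin{proof}
In a relatively compact subdomain, multiply $g_k$ by the monic polynomial $Q_k$ formed with its poles there. Then $\log|Q_k|/T_k\to0$ in $\Lloc$, and the compactness theorem applies to $\log|Q_kg_k|/T_k$. In the second statement $v$ is non-constant, so $v<0$ by the maximum principle.
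\end{proof}

\begin{lemma}\label{lem-blaschke}
Let $\sigma\geq1/2$ and $c>0$. There is no subharmonic function $v\leq0$, $v\not\equiv-\infty$, in the sector $W_\sigma=\{z\colon|\arg z|<\pi/(2\sigma)\}$ whose Riesz measure is at least $c\,d(x^\sigma)$ on the positive ray.
\end{lemma}
\begin{proof}
After the substitution $\zeta=z^\sigma$, the Blaschke condition in the right half-plane would give $\int_1^\infty d\zeta/\zeta<\infty$.
\end{proof}

\section{Beginning of the proof of Theorem~\ref{thm-main}: A single ray}\label{sec-ray}
Let $u$ be a limit function of an admissible sequence, and suppose that the positive ray is active. Let $V=\{z\colon|\arg z|<\beta\}$ be a sector meeting no other ray of $\Gamma$. In each compact subset of $V$ the function $f_k$ has $o(T_k)$ non-real zeros. Put
\[
u_e(z)=\frac{u(z)+u(\overline z)}2\qquad\text{and}\qquad u_o(z)=\frac{u(z)-u(\overline z)}2 .
\]
In $V$, the function $u_o$ is harmonic, and $u_e$ is subharmonic with Riesz measure~$\nu$.

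\subsection{The symmetric case}
\begin{proposition}\label{prop-even}
If $u_o\equiv0$ in $V$, then the positive ray is an axis of $E_k$ for infinitely many~$k$. Moreover, $u=0$ on this ray.
\end{proposition}
\begin{proof}
Fix $x_0>0$ in $\supp\nu$ and put $d_k=f_k-f_k^*$. At the real zeros of $f_k$ we have $d_k=d_k'=0$, since $f_k'=\pm1$ there. Passing to a subsequence, we may assume that $\log|d_k|/T_k$ tends to $-\infty$ or to a subharmonic function $v$. In the latter case $v\leq u$ in $V$, and the Riesz measure of $v$ is at least $2\nu$ there. So $v-u$ is subharmonic, non-positive and non-constant in $V$, whence $v(x_0)<u(x_0)=0$.

In either case, \eqref{upper}, Hartogs' lemma and Cauchy's estimates give $\eps>0$ and a disk $D\subset V$ centered at $x_0$ such that, for large $k$ and with $\tau=e^{-\eps T_k}$,
\[
|d_k|,\ |d_k''|\leq\tau^6\qquad\text{and}\qquad|f_k|,\ |f_k''|,\ |a_k|\leq1/\tau\qquad\text{in }D .
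\]
By Taylor's formula, the zeros of $f_k$ in $D$ have mutual distance at least $\tau$. Let $J\subset D$ be a compact real interval centered at $x_0$. We claim that
\begin{equation}\label{5a}
|d_k(x)|\leq\tau^2|f_k(x)|^2
\end{equation}
for each $x\in J$ whose distance from the non-real zeros of $f_k$ exceeds $2\tau^2$. This is clear if $|f_k(x)|\geq\tau^2$. Otherwise \eqref{AE}, in the form $f_k'^2=1+2f_kf_k''+4a_kf_k^2$, gives $f_k'(x)^2=1+O(\tau)$. By Rouch\'e's theorem there is a zero $z$ of $f_k$ with $|z-x|\leq2|f_k(x)|$. It must be real, so $|d_k(x)|\leq\tau^6|z-x|^2/2$, and \eqref{5a} follows.

A disk of radius $2\tau^2$ around a non-real zero meets at most one of the intervals between consecutive real zeros of $f_k$ in $J$. So on all but $o(T_k)$ of these intervals we have
\[
\left|\im\frac1{f_k}\right|=\frac{|d_k|}{2|f_k|^2}\leq\tau^2<\tau\leq\frac1{|f_k|}.
\]
Their endpoints, multiplied by $r_k$, are straight pairs of $E_k$. Thus $E_k$ has $(\nu(J)+o(1))T_k$ straight pairs in $r_kJ$. By (R4) and admissibility, the positive ray is an axis of $E_k$ for large $k$ in our subsequence. By (R4) again, every $x>0$ is a limit of zeros of the $f_k$, and Lemma~\ref{lem-zero} gives $u(x)=0$.
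\end{proof}

\subsection{The non-symmetric case}
\begin{lemma}\label{lem-pos}
For $\nu$-almost every $x_0>0$ there is a disk $D$ centered at $x_0$ such that $u_e>0$ in $D\setminus\R$.
\end{lemma}
\begin{proof}
Locally, $u_e(z)=\int_J\log|z-t|\,d\nu(t)+g(z)$, where $J$ is a compact interval and $g$ is harmonic and even in $y=\im z$. The function $I(z)=\int_J|z-t|^{-2}d\nu(t)$ is lower semicontinuous. At $\nu$-almost every $x_0$ the upper density of $\nu$ with respect to length is positive, so that $I(x_0)=\infty$. As $\nu$ has no atoms, we may also assume that $\supp\nu$ accumulates at $x_0$ from both sides.

In the gaps of $\supp\nu$ near $x_0$ we have $\partial_x^2u_e=-I+g_{xx}<0$. Since $u_e=0$ on $\supp\nu$, it follows that $u_e\geq0$ on a real neighborhood of $x_0$. Finally, $\partial_yu_e=y(I+O(1))>0$ for $z$ near $x_0$ with $y>0$.
\end{proof}

We now separate modulus and argument. Let $f$ be a Bank--Laine function and $L=f'/f$. On $\R$, the quotient $f/f^*$ is holomorphic, has modulus $1$, and equals $1$ at the zeros of~$f$. So we can write
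\[
f=Ge^{i\phi}\quad\text{on }\R,
\]
where $G$ and $\phi$ are real and analytic, and at each real zero we have $\phi\in\pi\Z$ and $G'=\pm1$. As for entire Bank--Laine functions, it follows that $G=y_1y_2$ with real solutions of $y''+By=0$ on $\R$ having Wronskian $1$, where
\[
4B=-2\left(\frac{G'}{G}\right)'-\left(\frac{G'}G\right)^2-\frac1{G^2}.
\]
The formulas
\begin{equation}\label{5b}
G^2=ff^*,\qquad\frac{G'}G=\frac{L+L^*}2,\qquad\phi'=\frac{L-L^*}{2i}
\end{equation}
show that $B$ and $\phi'$ are meromorphic in $\C$, with poles only at non-real zeros of $ff^*$. For $p\in\N$ the same is true of
\begin{equation}\label{Psi}
\Psi=\phi'^2\left(B-\frac{\phi'^2}{p^2}-\frac12\{\phi,z\}\right)
=\phi'^2B-\frac{\phi'^4}{p^2}-\frac12\phi'\phi'''+\frac34\phi''^2 ,
\end{equation}
whose poles have order at most $4$.

Let $x<x'<x''$ be consecutive real zeros of $f$. If $\phi'\neq0$ on $[x,x'']$, then we call the integer $|\phi(x'')-\phi(x)|/\pi\geq2$ the \emph{index} of $[x,x'']$.

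\begin{lemma}\label{lem-sturm}
If $[x,x'']$ has index $p$, then $\Psi$ has a zero in $(x,x'')$.
\end{lemma}
\begin{proof}
The zeros of $y_1$ and $y_2$ interlace, so $x$ and $x''$ are consecutive zeros of $y_1$, say. They are also consecutive zeros of $y=|\phi'|^{-1/2}\sin((\phi-\phi(x))/p)$, which solves $y''+B_py=0$ with $B_p=\phi'^2/p^2+\frac12\{\phi,z\}$. Hence $\int_x^{x''}(B-B_p)y_1y\,dt=0$, while $y_1y$ has constant sign.
\end{proof}

We write $\phi_k$, $B_k$ and $\Psi_k$ for the functions attached to $f=f_k$.

\begin{proposition}\label{prop-odd}
If $u_o\not\equiv0$ in $V$, then there is an integer $p\geq2$ such that
\begin{equation}\label{quant}
u_e=\pm\frac2p\,u_o\quad\text{in }V\cap\{z\colon\im z>0\}.
\end{equation}
In particular, $u=0$ on the positive ray. If the functions $\Psi_k$ formed with this $p$ do not vanish identically, then every weak limit of their zero measures is at least $\nu/2$ on this ray.
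\end{proposition}
\begin{proof}
The zeros of $\partial u_o$ are isolated. So $\nu$-almost every $x_0>0$ lies in $\supp\nu$ and is the center of a disk $D\subset V$ as in Lemma~\ref{lem-pos} in which $\partial u_o\neq0$. By \eqref{ld2} and \eqref{5b}, locally in measure in $D\setminus\R$,
\begin{equation}\label{5c}
\frac{\phi_k'}{T_k}\to-2i\,\partial u_o,\qquad
\frac{B_k}{T_k^2}\to-(\partial u_e)^2,\qquad
\frac{\Psi_k}{T_k^4}\to4(\partial u_o)^2\left((\partial u_e)^2-\frac4{p^2}(\partial u_o)^2\right)
\end{equation}
for each fixed $p$. Since $u_e\geq0$ in $D$, we see from \eqref{ld1} that Lemma~\ref{lem-mero} applies in $D$ both to $\phi_k'$ and to those $\Psi_k$ which are not identically zero. In particular, $\phi_k'$ has $o(T_k)$ zeros in compact subsets of~$D$.

Let $J\subset D$ be a compact real interval with $\nu(J)>0$, and let $x_1<x_2<\dots$ be the zeros of $f_k$ in $J$. There are $(\nu(J)/2+o(1))T_k$ intervals $[x_{2j-1},x_{2j+1}]$, and the index is defined for all but $o(T_k)$ of them. On $\R$ we have $\phi_k'=\im L_k$, and $\int_\R|\im(x-a)^{-1}|\,dx\leq\pi$ for every~$a$. The factorization $f_k=P_ke^{g_k}$ of section~\ref{sec-limit} thus gives $\int_J|\phi_k'|\,dx\leq CT_k$. So for every $l$, at most $CT_k/l$ intervals have index greater than~$l$.

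Hence there exists $p$ such that the number of intervals of index $p$ is not $o(T_k)$. For any such $p$, Lemmas~\ref{lem-sturm} and~\ref{lem-mero} show that a subsequence of $(\Psi_k)$ tends to $0$ in measure. By \eqref{5c}, $\partial u_e=\pm2\partial u_o/p$ in the upper half of $D$. As $u_e(x_0)=u_o(x_0)=0$, we obtain \eqref{quant} there, and then in the upper half of $V$ by harmonic continuation.

Equation \eqref{quant} determines $p$. Therefore all but $o(T_k)$ of our intervals have index~$p$, whichever $x_0$ and $J$ were chosen. The last assertion now follows from Lemma~\ref{lem-sturm}.
\end{proof}

\section{The form of the limit functions, and proof of Theorem~\ref{thm-gap}}\label{sec-gap}
\begin{proposition}\label{prop-form}
Let $u$ be a limit function of an admissible sequence of order $\sigma$. Then $2\sigma\in\N$. If no ray is active, then $\sigma\in\N$ and $u(z)=\re(cz^\sigma)$ with $|c|=\pi$. Otherwise, in each sector $\theta_j\leq\theta\leq\theta_{j+1}$ between consecutive active rays,
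\begin{equation}\label{form}
u(re^{i\theta})=c_jr^\sigma\sin\sigma(\theta-\theta_j),\qquad\text{where } c_j\neq0\text{ and }\sigma(\theta_{j+1}-\theta_j)\in\pi\N .
\end{equation}
\end{proposition}
\begin{proof}
If no ray is active, then $u$ is harmonic in $\C$ and the claim follows from \eqref{norm}. Otherwise $u$ is harmonic in each sector and, by Propositions~\ref{prop-even} and~\ref{prop-odd}, vanishes on its sides. The $l$-th coefficient of its Fourier sine series is a linear combination of the two powers $r^{\pm l\pi/(\theta_{j+1}-\theta_j)}$. By \eqref{norm}, only the exponent $\sigma$ can occur. So in each sector either \eqref{form} holds or $u\equiv0$. In particular, on each active ray $\nu$ is a positive multiple of $d(r^\sigma)$.

Suppose that $u\equiv0$ in one of the sectors. Both its sides are active, so beyond each side there is an adjacent sector of opening $\pi/\sigma$ in which $u>0$. Rotate one side to the positive ray. Then $u\geq0$ in $W_\sigma$, and $u(z)\not\equiv u(\overline z)$. By Lemma~\ref{lem-realA}, $a_k\neq a_k^*$ for large~$k$. By (R3) and \eqref{upper}, a subsequence of $\log|a_k-a_k^*|/T_k$ converges to a subharmonic function $v\not\equiv-\infty$ in $\C$, with $v\leq0$ in $W_\sigma$.

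We now use a classical observation; cf.~\cite{Gu}. If $w''+a_kw=0$ and $w$ vanishes at real points $x<x'$, then $\int_x^{x'}a_k|w|^2dt=\int_x^{x'}|w'|^2dt$ is real, so $a_k-a_k^*$ has a zero in $(x,x')$. Among any three zeros of $f_k$, two belong to the same solution. Hence the Riesz measure of $v$ is at least $\nu/2$ on the positive ray. This contradicts Lemma~\ref{lem-blaschke}.

Thus \eqref{form} holds in all sectors. Adding their openings gives $2\sigma\in\N$.
\end{proof}

We recall the theorem of Drasin and Shea~\cite{DS}. For $T(r)=T(r,E)$ let
\[
\rho^*=\sup\Bigl\{\sigma\colon\limsup_{r,t\to\infty}\frac{T(tr)}{t^\sigma T(r)}=\infty\Bigr\},\qquad
\rho_*=\inf\Bigl\{\sigma\colon\liminf_{r,t\to\infty}\frac{T(tr)}{t^\sigma T(r)}=0\Bigr\}.
\]
Then $\rho_*\leq\mu(E)\leq\rho(E)\leq\rho^*$. For every finite $\sigma\in[\rho_*,\rho^*]$ and every $\eps>0$ there are arbitrarily large $r$, the P\'olya peaks, such that
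\begin{equation}\label{peaks}
T(tr)\leq(1+\eps)t^\sigma T(r)\quad\text{for }\eps\leq t\leq1/\eps .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
If the theorem is false, there are Bank--Laine functions $E_k$ with $\rho(E_k)\in Q$, $\rho(E_k)\to\sigma\in Q$ and $N_\Gamma(r,E_k)\leq T(r,E_k)/k$ for $r\geq R_k$. A polynomial coefficient gives $2\rho(E)\in\Z$; see~\cite{BL}. Hence $E_k\in\cE$. Choose $r_k\geq k\max\{R_k,R(E_k,1/k)\}$ such that \eqref{peaks} holds for $E_k$, with exponent $\rho(E_k)$ and $\eps=1/k$. Then $(E_k,r_k)$ is admissible of order $\sigma$, contradicting Proposition~\ref{prop-form}.
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm-main}: The three cases}\label{sec-main}
By Theorem~\ref{thm-order} we have $E\in\cE$, so $\rho_*<\infty$. Also $\rho^*>0$. Indeed, a transcendental entire function of order zero has zeros, and by the $\cos\pi\rho$-theorem its minimum modulus exceeds $r^2$ on arbitrarily large circles; this is excluded by Lemma~\ref{lem-circle}.

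By \eqref{H} and \eqref{peaks}, each finite positive $\sigma\in[\rho_*,\rho^*]$ is the order of an admissible sequence $(E,r_k)$. Proposition~\ref{prop-form} therefore gives $\rho_*=\rho^*=:\rho\in\frac12\N$. By the definition of $\rho_*$ and $\rho^*$, it follows that $(E,r_k)$ is admissible of order $\rho$ for \emph{every} sequence $r_k\to\infty$. All limit functions are homogeneous of degree $\rho$, which proves the second relation in~\eqref{regvar}.

\subsection{No limit function has an active ray}
Then $\rho\in\N$, and all limit functions have mean zero on the unit circle. By Jensen's formula we are in case~$(i)$.

\subsection{Some limit function has a non-symmetric active ray}
We rotate this ray to the positive ray and take $p$ from Proposition~\ref{prop-odd}. If $p=2$, then $u$ vanishes on one side of the ray, contrary to \eqref{form}. So $p\geq3$. Let $G$, $\phi$ and $\Psi$ be attached to $f=E$. Then $\phi'\not\equiv0$ and $\Psi_k(z)=r_k^4\Psi(r_kz)$.

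We claim that $\Psi\equiv0$. By \eqref{form}, the sector $W_\rho$ contains no other active ray, and $u_e$ is a positive multiple of $r^\rho\sin\rho|\theta|$ there. So if $\Psi\not\equiv0$, then Lemma~\ref{lem-mero} applies to $\Psi_k$ in $W_\rho$. The limit $-\infty$ is excluded, since $m(r,1/\Psi)\leq T(r,\Psi)+O(1)=O(T(r))$. The last part of Proposition~\ref{prop-odd} now contradicts Lemma~\ref{lem-blaschke}. This proves the claim.

On a real interval where $\phi'\neq0$ we thus have $y_j=|\phi'|^{-1/2}Y_j(\phi)$, where $Y_1,Y_2$ are real solutions of $Y''+Y/p^2=0$ with Wronskian $\pm1$. This means that
\begin{equation}\label{7a}
E\phi'=g(\phi),\qquad g(t)=\pm p\,e^{it}\,\frac{\sin(t/p-\beta_1)\sin(t/p-\beta_2)}{\sin(\beta_2-\beta_1)},
\end{equation}
with real $\beta_1,\beta_2$. The identity persists under analytic continuation of $\phi$.

At a pole $z_1$ of $\phi'$, the residue of $i\phi'$ is $\pm1/2$ by \eqref{5b}. The leading term of $g(\phi)$ at $z_1$ would then be a non-zero multiple of $(z-z_1)^{1/2-1/p}$ or of $(z-z_1)^{-1/2-1/p}$. As $p\geq3$, these exponents are not integers, while $E\phi'$ is meromorphic. Hence $\phi$ is entire. Since $e^{2i\phi}=E/E^*$ has finite order, $\phi$ is a polynomial.

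If $\phi$ had local degree $l\geq2$ at some point, then $g(\phi)$ would vanish there by \eqref{7a}. Since $|g'|=1$ at the zeros of $g$, the residue of $1/E=\phi'/g(\phi)$ would have modulus~$l$, which is impossible. So $\phi$ is linear. Since $\phi\in\pi\Z$ at the real zeros of $E$, we have $p\beta_1,p\beta_2\in\pi\Z$. With $t=\phi/p-\beta_1$, formula \eqref{7a} becomes \eqref{elem}. This is case~$(ii)$.

\subsection{The remaining case}
Now every active ray of every limit function is an axis of $E$ by Proposition~\ref{prop-even}, and $\Gamma$ contains at least one axis. Conversely, every axis in $\Gamma$ is active for every limit function $u$. Indeed, $u$ is symmetric in the axis and vanishes on it by Lemma~\ref{lem-zero}. If $u$ were harmonic near the axis, it would vanish on an open set, contrary to Proposition~\ref{prop-form}.

Let $q$ be the number of axes in $\Gamma$. Reflection in any of them preserves $u$, and hence permutes them. So they are equally spaced, and we may assume that they are the rays $\arg z=2\pi j/q$. By symmetry and subharmonicity, $u$ is positive on both sides of each axis. Thus in \eqref{form} we have $2\pi\rho/q=(2n-1)\pi$ for some $n\in\N$, and all $c_j$ are equal and positive. Their value is fixed by \eqref{norm}. So the limit function is unique and \eqref{asymp} holds. Jensen's formula gives $N(r,1/E)\sim T(r)/n$.

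By Lemma~\ref{lem-zero}, a closed sector on which $h\neq0$ contains only finitely many zeros of~$E$. So the convergence in \eqref{asymp} is locally uniform where $h\neq0$, together with that of the derivatives. If $n=1$, then $h>0$ off the axes, and \eqref{AE} shows that $A$ has polynomial growth outside arbitrarily narrow sectors around them. As $A$ has finite order, it would be a polynomial by the Phragm\'en--Lindel\"of principle. Hence $n\geq2$.

By \cite[Proposition~3.2]{BER}, for a Bank--Laine function of finite order, $m$ equals the number of transcendental singularities of the inverse of $E(z)/z$ over $\infty$. Each of the $nq$ sectors where $h>0$ determines such a singularity. These are distinct, because neighboring sectors are separated by a ray on which $E(z)/z$ is bounded near $\infty$, namely an axis or a ray where $h<0$. The tract of any further singularity would eventually lie in arbitrarily narrow sectors around the rays where $h=0$, which the Phragm\'en--Lindel\"of principle excludes. Thus $m=nq$ and $\rho=m-q/2$. This is case~$(iii)$.

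\medskip
The three cases exclude each other, and in each of them $m(r,1/E)/T(r)$ has a positive limit. Since $T(r,A)=2m(r,1/E)+O(\log r)$ by \eqref{AE}, the first relation in \eqref{regvar} follows. \qed

\begin{proof}[Proof of Theorem~\ref{thm-real}]
In case $(ii)$ the zeros would lie on $\R$ and $E$ would not be real. In case $(i)$, the limit functions of the real function $E$ are $\pm\pi\re z^\rho$. Taking for $r_k$ the moduli of real zeros, we contradict Lemma~\ref{lem-zero}. So $(iii)$ holds, with $q=1$ or $q=2$. If $q=1$, then $h(\pi)\neq0$, and the ray opposite to the axis contains only finitely many zeros. Thus $q=1$ gives $(a)$ and $q=2$ gives~$(b)$.
\end{proof}

\section{Proof of Theorem~\ref{thm-crg}}\label{sec-crg}
We first show that $\mu(E)>\lambda_\Gamma(E)$. If not, then $E\in\cE$, and we choose $\lambda_\Gamma(E)<\sigma'<\sigma<\rho(E)$ with $2\sigma\notin\N$. There are intervals $[s_k,t_k]$ with $s_k\to\infty$ such that $T(r)\leq r^{\sigma'}$ at both endpoints, while $T(r)\geq r^\sigma$ somewhere in between. Let $r_k$ maximize $T(r)/r^\sigma$ on $[s_k,t_k]$. Then $T(r_k)\geq r_k^\sigma$, so $t_k/r_k\to\infty$, $T(s_k)=o(T(r_k))$ and $N_\Gamma(tr_k,E)=o(T(r_k))$ for every $t$. Thus $(E,r_k)$ is admissible of order $\sigma$, contradicting Proposition~\ref{prop-form}.

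Hence \eqref{H} holds and Theorem~\ref{thm-main} applies. Fix $\lambda$ with $\lambda_\Gamma(E)<\lambda<\rho$. We show that $E$ has completely regular growth. In case $(ii)$ this is evident.

In case $(iii)$ it suffices to show that $T(r)/r^\rho$ has a finite positive limit. Put
\[
I(t)=\int_0^{2\pi/q}\log|E(e^{t+i\theta})|\sin\rho\theta\,d\theta .
\]
By \eqref{asymp}, $I(t)/T(e^t)$ has a positive limit. Green's formula gives, in the sense of distributions,
\begin{equation}\label{8a}
I''-\rho^2I=2\pi\sum_a\sin(\rho\arg a)\,\delta_{\log|a|}-\rho\log\bigl|E(e^t)E(e^{t+2\pi i/q})\bigr| ,
\end{equation}
where $a$ runs over the zeros in $0<\arg z<2\pi/q$. Only finitely many zeros on $\Gamma$ contribute, since a ray with $\sin\rho\theta\neq0$ contains finitely many zeros. In \eqref{axis} we have $\log\psi'(\zeta)=O(\log\zeta)$, and $\log\zeta=O(\log\psi(\zeta))$ because $E$ has finite order. Moreover, $\psi'$ varies by a bounded factor over each period of $P$. Hence the integral of the modulus of the last term in \eqref{8a} over $[t,t+1]$ is $O(t)$.

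The right-hand side of \eqref{8a} thus has total variation $O(e^{\lambda t})$ on $[t,t+1]$. Variation of constants gives $I(t)=ce^{\rho t}+O(e^{\lambda t})$. Since $E$ has order $\rho$, we have $c>0$.

In case $(i)$ we use the standard consequence
\[
\frac1\pi\int_0^{2\pi}\log|E(re^{i\theta})|e^{-i\rho\theta}d\theta=\gamma(r)r^\rho+O(n(r,1/E)),\qquad
\gamma(r)=\gamma_0+\frac1\rho\sum_{0<|a|\leq r}a^{-\rho},
\]
of the Poisson--Jensen formula, where $a$ runs over the zeros of $E$ and $\gamma_0$ is a constant. Here $n(r,1/E)=o(T(r))$. By Proposition~\ref{prop-form},
\[
\log|E(rz)|=\re(\gamma(r)r^\rho z^\rho)+o(T(r))\ \text{ in }\Lloc,\qquad|\gamma(r)|r^\rho\sim\pi T(r).
\]
We must show that $\gamma(r)$ has a limit in $\C^*$. The jumps of $\gamma$ are $o(|\gamma|)$, and $|\gamma(r)|=r^{o(1)}$. In particular, the sum of $|a|^{-\rho}/|\gamma(|a|)|$ over the large zeros off $\Gamma$ converges.

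Let $\Theta$ be the finite set of unimodular numbers $\omega$ such that $\re(\omega z^\rho)$ vanishes on some ray of $\Gamma$. By Lemma~\ref{lem-zero},
\begin{equation}\label{8b}
\re\bigl(\gamma(|a|)a^\rho\bigr)=o\bigl(|\gamma(|a|)|\,|a|^\rho\bigr)\quad\text{as }a\to\infty\text{ through zeros of }E .
\end{equation}
So for large $r$, while $\gamma/|\gamma|$ lies in a fixed closed arc disjoint from $\Theta$, only zeros off $\Gamma$ occur. The total variation of $\gamma/|\gamma|$ within that arc is therefore finite. As the cluster set of $\gamma/|\gamma|$ is connected, it consists of a single point $\omega$. By \eqref{8b}, all but finitely many zeros $a\in\Gamma$ satisfy $\re(\overline\omega a^{-\rho})=0$. Hence
\[
|\gamma(r)|\sim\re(\overline\omega\gamma(r))=c+O(r^{\lambda-\rho}),
\]
and $c>0$ because $|\gamma(r)|=r^{o(1)}$. Thus $\gamma(r)\to c\omega$.

It remains to consider $A$. Let $u$ be the limit function; its zero set has area zero. Where $u<0$ we have $\log|a_k|/T_k\to-2u$ in measure. Where $u>0$, \eqref{ld2} gives $a_k/T_k^2\to-(\partial u)^2\neq0$, so $\log|a_k|/T_k\to0$ in measure. Hence $\log|a_k|/T_k\to2u^-$ in $\Lloc$ for every sequence $r_k\to\infty$. This is the assertion about~$A$. \qed

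\section{Construction of examples: Proof of Theorem~\ref{thm-ex}}\label{sec-ex}
We use two facts from \cite[Chapter~V]{LV}. If $H\colon\C\to\bC$ is a quasiregular local homeomorphism, then $H\circ\varphi$ is meromorphic and locally univalent for some quasiconformal homeomorphism $\varphi$ of $\C$. If the support of the dilatation of $H$ has finite logarithmic area $\iint|z|^{-2}dx\,dy$ in $|z|>1$, then we can achieve $\varphi(z)\sim z$, by the Teichm\"uller--Wittich--Belinskii theorem.

\subsection{Proof of $(a)$}
We follow the spiral gluing of \cite{BE1}, with a building block that has fewer zeros. For even $p$, the function
\[
g(z)=\exp\int_0^{e^z}\frac{t^p}{1+t}\,dt
\]
has the form $(1+e^z)\exp P(e^z)$ with a polynomial $P$ of degree $p$. It is entire and locally univalent. The function $\chi=\log\log g$ is an increasing diffeomorphism of $\R$. We have $\chi(x)=px+O(1)$ and $\chi'(x)\to p$ as $x\to+\infty$, and the same with $p+1$ in place of $p$ as $x\to-\infty$. Put $\tau(x)=\chi(x/p)$ for $x\geq0$ and $\tau(x)=\chi(x/(p+1))$ for $x\leq0$. Then $\tau$ is bi-Lipschitz and $\tau(x)-x$ is bounded. So
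\[
\tau(x+iy)=x+iy+\max\{1+y,0\}(\tau(x)-x)
\]
is a quasiconformal self-map of the lower half-plane. Define $H_0(z)=g(z/p)$ for $\im z\geq0$ and $H_0(z)=\exp\exp\tau(z)$ for $\im z<0$. Then $H_0$ is continuous across the positive ray, and $H_0(x+i0)=H_0(\kappa x-i0)$ for $x<0$, where $\kappa=1+1/p$.

Let $\beta=(\log\kappa)/(2\pi)$ and $\rho=1+\beta^2$. The principal branch of $\omega=z^{1/(1+i\beta)}$ maps $\C\setminus(-\infty,0]$ onto the complement of a logarithmic spiral and identifies $x+i0$ with $\kappa x-i0$. Moreover, $1/2\leq|z|/|\omega|^\rho\leq2$. Hence $H(\omega)=H_0(z)$ defines a quasiregular local homeomorphism of $\C$, whose dilatation is supported on the image of the strip $-1\leq\im z\leq0$. We obtain a locally univalent entire function $F=H\circ\varphi$ with $\varphi(\xi)\sim\xi$. Thus $F=H_0\circ Z$, where $Z=\varphi^{1+i\beta}$. Let $E=F/F'$.

The zeros of $H_0$ are the points $(2j+1)p\pi i$ with $j\geq0$, so $N(r,1/E)\leq r^\rho/p$ for large~$r$. Since $\log\log M(r,F)=O(r^\rho)$, the lemma on the logarithmic derivative gives $T(r,E)=O(r^\rho)$. The circle $|\xi|=r$ contains an arc of angular measure $\pi/6+o(1)$ on which $-\pi/3\leq\arg Z\leq-\pi/6$. There $1/E=e^ZZ'$, with $\re Z\geq r^\rho/5$ and $\log|Z'|=O(\log r)$. So $m(r,1/E)\geq cr^\rho$ for large $r$, with an absolute constant $c>0$. It follows that $\rho(A)=\rho(E)=\rho\in(1,3/2)$ and $\limsup N(r,1/E)/T(r,E)\leq1/(cp)$. It remains to take $p$ large.

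\subsection{Inserting a sheet}
Let $F_0$ be locally univalent and $a\in\C^*$. Let $\psi$ be univalent near the strip $|\im\zeta-\alpha|\leq\eta$, with $F_0(\psi(\zeta))=a+e^\zeta\neq0$ there, and suppose that $\psi(\zeta)\to\infty$ as $\re\zeta\to\pm\infty$. Let $\ell$ be the increasing affine map of $[\alpha-\eta,\alpha+\eta]$ onto $[\alpha-\eta,\alpha+\eta+2\pi]$. On the image of the strip we replace $F_0(\psi(x+iy))$ by $a+e^{x+i\ell(y)}$. The result is a quasiregular local homeomorphism with one additional zero. Its dilatation depends only on $\eta$, and $|F_0-a|$ is unchanged.

\subsection{Proof of $(b)$}
Let $X\subset\N$ have density zero and $\sum_{j\in X}1/j=\infty$. We insert sheets into $F_0(z)=\exp e^z$, with $a=\eta=1$, $\alpha=0$ and $\psi(\zeta)=\log\log(1+e^\zeta)+2\pi ij$ for all $j\in X$. Let $H$ be the resulting map, let $F=H\circ\varphi$ be entire, and put $E=F/F'$. The dilatation of $H$ is supported on a set of area density zero. By compactness of quasiconformal maps, $\varphi(rz)/\varphi(r)\to z$ locally uniformly as $r\to\infty$. So $R(r)=|\varphi(r)|$ varies regularly with index~$1$.

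The zeros of $H$ are the points $2\pi ij+z_0$ with $j\in X$ and a constant $z_0$, so $N(r,1/E)=o(R(r))$. As above, $T(r,E)=O(R(r))$. Where $\im\varphi<0$ we have $1/E=e^\varphi\varphi'$, so $m(r,1/E)\geq cR(r)$. Thus $\rho(A)=\rho(E)=1$ and we are in case $(i)$. The limit functions are harmonic, and hence $\log|E(rz)|=-\re(\varphi(r)z)+o(R(r))$ in $\Lloc(\C)$.

If $E$ had completely regular growth, then $\varphi(z)\sim c'z$ with $c'\neq0$. The zeros of $E$ would be asymptotic to $2\pi ij/c'$, $j\in X$, and the partial sums of their reciprocals would be unbounded. By Lindel\"of's theorem this is impossible for a function of exponential type.

\subsection{Proof of $(c)$}
Let $E_0=F_0/F_0'$ be a function from Theorem~\ref{thmA} of order $\rho=n-1/2$, with $F_0$ real and with zeros bounded below. By section~\ref{sec-main} the positive ray is an axis. The values $M(0)$ and $M(\infty)$ in \eqref{end} are $a$ and $\overline a$, in some order, with $\im a>0$. Let $U$ be the corresponding tract over $a$. Choose a sector $\{a+e^\zeta\colon|\im\zeta-\alpha|\leq\eta\}$ in the upper half-plane which contains no asymptotic value. Its lifts starting in $U$ are given by univalent maps $\psi_j$, $j\in\Z$, of the strip. Their images $\Sigma_j$ are disjoint from each other, from $\R$ and from all their mirror images.

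Each pole is the endpoint of exactly one lift of the sector. All but finitely many poles lie in the logarithmic end, where they account for the $\Sigma_j$ with $j\geq j_0$, say. So for large negative $j$, the lift $\Sigma_j$ ends in a tract over $\infty$.

We claim that the logarithmic area $\iint|\psi_j'/\psi_j|^2$ of $\Sigma_j$ tends to $0$ as $j\to-\infty$. For large $|\re\zeta|$, Koebe's theorem, applied in the tracts, gives $|\psi_j'/\psi_j|\leq C/|\re\zeta|$ uniformly in $j$. On bounded sets, the functions $\psi_j/\psi_j(i\alpha)$ form a normal family. Since $E_0(\psi_j(\zeta))=\psi_j'(\zeta)(1+ae^{-\zeta})$, a non-constant limit would force the right-hand side of \eqref{asymp} to vanish on an open set. So $\psi_j'/\psi_j\to0$ on bounded sets, and the claim follows.

We now insert sheets in $\Sigma_j$, and symmetrically in its mirror image, for a sequence $j\to-\infty$. We take the sequence so sparse that the total logarithmic area is finite and the new zeros have exponent of convergence zero. This gives a real, locally univalent function $F=H\circ\varphi$, where $\varphi(\overline z)=\overline{\varphi(z)}$ and $\varphi(z)\sim z$. The function $E=F/F'$ has infinitely many non-real zeros, $\lambda_\R(E)=0$, and $N(r,1/E)\sim N(r,1/E_0)$. The infinitely many tracts of $F_0$ over $0$ (see \cite[Theorem~B]{BER}) are not affected, so $A$ is transcendental.

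Finally, $|F|\leq|F_0\circ\varphi|+2|a|$. We have $F_0=w_2^2/E_0$ with a solution $w_2$ of the equation belonging to $E_0$. So Gronwall's inequality and the minimum modulus theorem give $\log^+\log^+|F_0(z)|=O(|z|^\rho)$ on some circle in each large annulus $r\leq|z|\leq2r$. Multiplying $F$ by the canonical product of its poles and using the maximum principle, we obtain $\log T(r,F)=O(r^\rho)$. Hence $T(r,E)=O(r^\rho)$, and $E$ has order $n-1/2$. \qed

\end{document}
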